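# Amalgamated free products of hyperfinite von Neumann algebras over arbitrary subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema and Redelmeier showed that a tracial free product of hyperfinite von Neumann algebras, amalgamated over a finite-dimensional subalgebra, is a direct sum of a hyperfinite algebra and interpolated free group factors. We allow an arbitrary common subalgebra, and we replace traces by almost periodic weights. The product is a direct sum of a hyperfinite algebra and amplifications of almost periodic free Araki–Woods factors if and only if the amalgam over the diffuse part of the subalgebra is injective. We also obtain a normal form that requires no hyperfiniteness.

## 1. Introduction

All von Neumann algebras have separable predual, so hyperfinite and injective are synonymous. We write $c_X(r)$ for the central support of $r$ in $X$, and call $r$ *full* if $c_X(r)=1$. We write $X\sim Y$ if $X\bar\otimes B(\ell^2)\cong Y\bar\otimes B(\ell^2)$.

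Let $A\supset D\subset B$ be unital inclusions with faithful normal conditional expectations $E_A,E_B$ onto $D$, and let $M=A*_DB$. Call the amalgam *almost periodic* if $D$ has a faithful normal semifinite weight $\varphi$ such that the modular operators of $\varphi\circ E_A$ and $\varphi\circ E_B$ are diagonalizable. This covers all finite and semifinite trace-preserving amalgams.

For a countable group $H\le\mathbb R_{>0}$, let $T_H$ be Shlyakhtenko's almost periodic free Araki–Woods factor with its free quasi-free state [Sh97]. We put $T_{\{1\}}=LF_\infty$. A factor is *of free type* if it is isomorphic to some $T_H$ or $T_H\bar\otimes B(\ell^2)$.

Let $\mathcal K$ be the class of direct sums of an injective algebra and countably many factors of free type, and let $\nu(X)$ be the number of these factors. The class $\mathcal K$ is closed under corners and under $\sim$.

### Previous results

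*With traces.* Following Dykema [Dy93, Dy95], Dykema and Redelmeier [DR] proved that $M\in\mathcal K$ and $\nu(M)<\infty$ when $A,B$ are finite hyperfinite and $D$ is finite-dimensional. Redelmeier [Re] proved $M\in\mathcal K$ for semifinite $A,B\in\mathcal K$ and atomic $D$. These statements match our definition of $\mathcal K$ because all interpolated free group factors are now known to be isomorphic [OAI]; see also [Sh26]. For the same reason, the free dimension formula of [DR] no longer distinguishes any algebras.

*Without traces.* After work of Dykema [Dy97], Houdayer [Ho] and Ueda [Ue16], Hartglass and Nelson [HN21] identified $M$ when $D=\mathbb C$. They assume that $A$ and $B$ are direct sums of type I factors, infinite tensor products of finite-dimensional algebras with product states, and amplified free group or free Araki–Woods factors. Houdayer and Morando [HM] study tracial amalgams of atomic algebras and announce work in progress on non-tracial ones. I therefore claim no priority for the special case of atomic $A$ and $B$.

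### New results

Let $z\in D$ be the central projection with $Dz$ diffuse and $D(1-z)$ atomic. Let $n(D)$ be the number of factor summands of $D(1-z)$, and put
$$P=zAz*_{Dz}zBz\qquad(P=0\text{ if }z=0).$$

**Theorem A.** *Let $A\supset D\subset B$ be an almost periodic amalgam with $A,B$ hyperfinite and $D$ arbitrary. Then*
$$A*_DB\in\mathcal K\iff P\text{ is injective}.$$
*In that case $\nu(A*_DB)\le n(D)$. In particular, $A*_DB\in\mathcal K$ whenever $D$ is atomic.*

The next theorem also describes $M$ when $P$ is not injective.

**Theorem B.** *Let $A\supset D\subset B$ be any almost periodic amalgam, and put*
$$V=P\oplus A(1-c_A(z))\oplus B(1-c_B(z)).$$

1. *If $V\in\mathcal K$, then $M\in\mathcal K$ and $\nu(M)\le\nu(V)+n(D)$. Thus $\mathcal K$ is closed under almost periodic amalgamation over atomic subalgebras.*
2. *In general, there is a countable decomposition $V=V_{\rm inj}\oplus V_0\oplus\bigoplus_{j\in J}V_j$, with $V_{\rm inj}$ the largest injective summand, such that*
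$$M\ \sim\ I\oplus V_0\oplus\bigoplus_{j\in J}\,(Q_j*T_{H_j}).$$
*Here $I$ is injective and each $Q_j*T_{H_j}$ is a factor. We have $Q_j\sim V_j$, or $Q_j=\mathbb C$ if $V_j=0$. The state on $Q_j$ is almost periodic with point spectrum in $H_j$. In the trace-preserving case all $H_j$ are trivial.*

Theorem A goes beyond [HN21] even for $D=\mathbb C$, where almost periodicity is also necessary in the following sense.

**Corollary C.** *Let $A,B\neq\mathbb C$ be hyperfinite, not both two-dimensional, with arbitrary faithful normal states. The diffuse summand of $A*B$, with its normalized state, is isomorphic to a free Araki–Woods factor with its free quasi-free state if and only if both states are almost periodic. It is then $T_H$, where $H$ is generated by the two point spectra.*

Section 9 gives an explicit formula for $H$ for a large class of amalgams, and an application to groups acting on trees. We do not compute the injective summand explicitly in general.

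The proof builds $M$ from $V$ by freely adjoining partial isometries. Each adjunction becomes invisible after taking a free product with $T_H$ (Section 5). Each non-injective factor created by an adjunction already absorbs $T_H$ freely (Section 6). Together these two facts identify the factors.

## 2. Preliminaries

### Graded algebras

A *graded algebra* is a von Neumann algebra $X$ with an almost periodic weight, always denoted $\varphi$; see [Co74]. An element $x$ is *homogeneous of degree $\lambda$* if $\sigma_t^\varphi(x)=\lambda^{it}x$. Let $\operatorname{Sp}X$ be the countable set of degrees of nonzero homogeneous elements.

Almost periodicity means that $\varphi$ is semifinite on the centralizer $X^\varphi$ and that the homogeneous elements span a weakly dense subalgebra. The polar part of a homogeneous element is homogeneous of the same degree, and its supports lie in $X^\varphi$. Conjugation by a partial isometry of degree $\lambda$ scales $\varphi$ by $\lambda$.

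Unless stated otherwise, we use the following conventions.

- Projections lie in the centralizer.
- Subalgebras are modular invariant, with $\varphi$ semifinite on them. Expectations preserve $\varphi$.
- Isomorphisms of graded algebras preserve the weight up to a scalar. An isomorphism is *over $X$* if it fixes $X$ pointwise.
- Free products over $\mathbb C$ use normalized states.
- Membership in $\mathcal K$ and the relation $\sim$ ignore weights.

A nonzero projection $r$ is *factorial* if $rX^\varphi r$ is a factor. Then $rXr$ is a factor too.

**(G1)** If $rXs\ne0$, then a homogeneous partial isometry links nonzero subprojections of $r$ and $s$. By maximality, if $r$ is full, there are homogeneous partial isometries $w_0=r,w_1,\dots$ with $w_j^*w_j\le r$ and $\sum w_jw_j^*=1$.

**(G2)** A projection $r$ that is minimal in $X^\varphi$ is minimal in $X$. Indeed $\varphi(r)<\infty$, and a nonzero homogeneous partial isometry in $rXr$ has both supports equal to $r$, hence has degree 1. Also, the centralizer of a type I factor is atomic, being the range of a normal expectation. So $X$ is diffuse if and only if $X^\varphi$ is.

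**(G3)** If $s\le c_{X^\varphi}(r)$, then $\operatorname{Sp}(sXs)\subset\operatorname{Sp}(rXr)$. Indeed, for $0\ne x\in sXs$ there are $a,b\in rX^\varphi$ with $axb^*\ne0$.

Suppose that $r$ is factorial. Then every nonzero $s\le c_{X^\varphi}(r)$ is factorial with the same spectrum. This spectrum is a group, because $xX^\varphi y\ne0$ for nonzero homogeneous $x,y\in rXr$. If $X$ is also a factor, (G1) shows that every nonzero projection has a factorial subprojection, and that all factorial corners have the same spectrum. We call this group $H(X)$.

For a countable group $\Gamma\supset\operatorname{Sp}X$, the *stabilization* of $X$ is
$$\tilde X=X\bar\otimes B(\ell^2(\Gamma\times\mathbb N)),$$
with weight $\varphi\otimes\operatorname{Tr}(h\,\cdot)$, where $h\delta_{\gamma,n}=\gamma\delta_{\gamma,n}$. The second tensor factor contains translation unitaries $u_\gamma$ of degree $\gamma$. It also contains sequences of isometries with orthogonal ranges and any prescribed degrees in $\Gamma$. We have $\tilde X=\tilde X^\varphi\rtimes\Gamma$.

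**(G4)** $X$ is injective if and only if $X^\varphi$ is. For the nontrivial direction, the diagonal corners of $\tilde X^\varphi$ are copies of $X^\varphi$, and $\Gamma$ is amenable.

### Results used

Besides the standard theory of injective algebras [Co76], we use the following.

**(E1)** [Dy93, Ra] For any faithful state on $\mathbb C^k$, we have $\mathbb C^k*LF_\infty\cong LF_\infty$. The algebra $\mathbb C^2*L\mathbb Z$ is an interpolated free group factor. Nonzero corners of $LF_\infty$ are isomorphic to $LF_\infty$.

**(E2)** [Dy93, Theorem 1.1] Two free nontrivial projections $a,b$ generate $(\mathbb M_2\otimes L^\infty[0,1])\oplus Z$. Their components in the first summand have rank one almost everywhere. The algebra $Z$ is spanned by at most one of $a\wedge b,\ a^\perp\wedge b^\perp$ and at most one of $a\wedge b^\perp,\ a^\perp\wedge b$.

**(E3)** [OAI] Every interpolated free group factor is isomorphic to $LF_\infty$. In the proofs, this recent theorem is used only in Lemma 5.7.

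**(E4)** [Sh97] $T_H$ is a full factor, with spectrum $H$ and centralizer $LF_\infty$. It is freely generated by infinitely many generalized circular elements $\ell_1+\sqrt\lambda\,\ell_2^*$ for each $\lambda\in H$. Hence $T_H*T_L\cong T_H$ for $L\le H$, and $T_H$ is its own infinite free power.

**(E5)** [Ue11a, Ue11b] Let $X,Y\ne\mathbb C$ have faithful normal states, and suppose that they are not both two-dimensional. Then $X*Y$ is the direct sum of a diffuse factor and a finite-dimensional algebra. The latter vanishes if $X$ or $Y$ is diffuse. If both states are almost periodic, the centralizer of the diffuse factor is a II$_1$ factor.

**(E6)** (The Peterson–Thom property: [Ha] with [BC] or [BoC].) Two injective subalgebras of $LF_\infty$ with diffuse intersection generate an injective algebra.

**(E7)** [ST]; see also [Ch]. Consider two actions of an ergodic amenable discrete measured groupoid on the injective II$_\infty$ factor. Suppose that they have the same trace-scaling cocycle, and that nontrivial isotropy elements scale the trace nontrivially. Then they are cocycle conjugate.

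**(E8)** [FM, CFW] A Cartan inclusion in an injective algebra has the form $L^\infty(\Xi)\subset L(\mathcal S)$, where $\mathcal S$ is an increasing union of equivalence relations with finite classes.

**Lemma 2.1.** *Let $X,Y\ne\mathbb C$ have arbitrary faithful normal states, and let $d$ be the unit of the finite-dimensional summand of $X*Y$ in (E2) or (E5). Then multiplication by $1-d$ is injective on $X$ and on $Y$. Moreover, one of $Xd,Yd$ equals $\mathbb Cd$.*

*Proof.* Let $a\in X$ and $b\in Y$ be nontrivial projections, not necessarily in the centralizers. By (E2), $aW^*(a,b)a$ is infinite-dimensional, so $a\not\le d$. Similarly $b\not\le d$, and $d\neq1$. This proves injectivity.

Multiplication by $d$ on $W^*(a,b)$ factors through $Z$, in which one of $a,b$ is scalar. So $ad$ and $bd$ cannot both be nonscalar. ∎

## 3. Homogeneous finite-dimensional approximation

A finite-dimensional graded algebra has homogeneous matrix units. As in [DR], a unital inclusion $X\subset Y$ of such algebras is a finite composition of *simple steps* of two kinds:

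- *splitting* replaces a summand $\mathbb M_n$ by $\mathbb M_n\otimes\mathbb C^k$;
- *gluing* adjoins a homogeneous partial isometry between minimal projections of different summands.

Indeed, first split the minimal projections of $X$ into minimal projections of $Y^\varphi$, and then glue, using (G1) and (G2). In particular, homogeneous matrix units of $Y$ can be chosen so that given ones of $X$ are sums of them.

**Proposition 3.1.** *An injective algebra $X$ with an almost periodic state is generated by an increasing sequence of finite-dimensional unital graded subalgebras.*

For states with factorial centralizer on the injective III$_1$ factor, compare [HN24].

*Proof.* It suffices to find such a sequence $X_n$ in which each term is a countable direct sum of matrix algebras. Given that, choose central projections $z_n\in X_n$ with $X_nz_n$ finite-dimensional and $\varphi(z_n)\to1$. The algebras $Y_0=\mathbb C$ and $Y_n=X_nz_n+Y_{n-1}(1-z_n)$ are then as required.

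*Step 1: if $X$ is a factor, then $X^\varphi$ contains a Cartan subalgebra of $X$.*

Put $Q=\tilde X^\varphi$ and $\theta_\gamma=\operatorname{Ad}u_\gamma$. The algebra $Q$ is injective, semifinite and properly infinite, and $\theta$ is ergodic on its center. Hence $Q=L^\infty(\Omega)\bar\otimes Q_0$, where $Q_0$ is $B(\ell^2)$ or the injective II$_\infty$ factor.

We find a Cartan subalgebra $C\subset Q$ with two properties. First, it is the image of $L^\infty(\Omega)\bar\otimes C_0$ under an automorphism, for a Cartan subalgebra $C_0\subset Q_0$. Second, every $\theta_\gamma(C)$ is unitarily conjugate to $C$ in $Q$.

In type I, take $C=L^\infty(\Omega)\bar\otimes\ell^\infty$. It is generated by the center and an infinite partition of unity into full abelian projections. Any two such partitions are unitarily conjugate.

In type II, disintegrate $\theta$ into an action of the groupoid $\Gamma\ltimes\Omega$ on $Q_0$, with trace-scaling cocycle $m(\gamma,\omega)$. Since $\varphi\circ\theta_\gamma=\gamma\varphi$, we have $m(\gamma,\omega)=\gamma$ for almost every fixed point $\omega$ of $\gamma$.

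There is an action $(\beta_s)_{s>0}$ on $Q_0$ that scales the trace by $s$ and preserves a Cartan subalgebra $C_0$. For example, take the dual action on the Maharam extension of a hyperfinite III$_1$ relation. By (E7), $\theta$ is cocycle conjugate to the action with fibers $\beta_{m(\gamma,\omega)}$. That action preserves $L^\infty(\Omega)\bar\otimes C_0$, which gives $C$.

In both cases $C$ is regular in $\tilde X$. Comparing fiberwise traces shows that every projection of $Q$ is equivalent to one in $C$. So we may identify $X$ with $e\tilde Xe$ for some $e\in C$. Then $Ce$ is maximal abelian in $X^\varphi$, and the partial isometries normalizing it generate $X$.

A homogeneous partial isometry of $X$ commuting with $Ce$ has both supports in $Ce$. They are therefore equal, so its degree is 1. Hence $Ce$ is maximal abelian in $X$, and is a Cartan subalgebra.

*Step 2: factors.*

By (E8), $X=L(\mathcal S)$ with $\mathcal S=\bigcup\mathcal S_n$, and $\varphi$ comes from a measure on $\Xi$. The modular operator is multiplication by the Radon–Nikodym cocycle $\delta$. So $\delta$ takes countably many values.

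Fix a Borel linear order on $\Xi$ and a refining, generating sequence of finite partitions $\mathcal P_n$. Define the *type* of an $\mathcal S_n$-class to be its isomorphism class as an ordered set equipped with the relations $\mathcal S_1,\dots,\mathcal S_n$, the $\mathcal P_n$-labels of its points, and the values of $\delta$. There are countably many types.

For each type, the maps sending the $j$th point of each class to its $i$th point give homogeneous matrix units. Let $X_n$ be the direct sum of these matrix algebras. The type of an $\mathcal S_{n+1}$-class determines the types of its $\mathcal S_n$-subclasses, so $X_n\subset X_{n+1}$. The union generates $L^\infty(\Xi)$, and hence generates $X$.

*Step 3: the general case.*

Disintegrate $(X,\varphi)=\int^\oplus(X_y,\varphi_y)\,d\mu(y)$ over the center. Disintegrating a countable generating family of homogeneous elements shows that almost every fiber is an injective factor with an almost periodic state and spectrum in $\Gamma$.

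Code a sequence as in the proposition for $X_y$ by its matrix units together with discrete data: the block sizes, the degrees, and the expression of each unit as a sum of units at the next level. The set of pairs $(y,\text{code})$ is Borel. Indeed, using countable dense measurable families in $X_y$ and $X_y'$, it is defined by countably many conditions of the following kinds:

- commutation with $X_y'$, and the matrix unit relations;
- homogeneity, in the form $\varphi_y(xa)=\lambda\varphi_y(ax)$;
- convergence to zero of the $L^2$-distance from $a$ to the $n$th algebra.

The Jankov–von Neumann theorem gives a measurable choice of codes. Take refining, generating countable partitions of the base such that the discrete data of the first $n$ levels are constant on each cell of the $n$th partition. Integrating the level-$n$ matrix units over those cells gives $X_n$. ∎

## 4. Freely adjoining partial isometries

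We use a partial isometry version of HNN extensions; compare [Ue08].

Let $N\subset M$ be a unital graded inclusion. Let $(v_i)$ be countably many nonzero homogeneous partial isometries whose *ends* $p_i=v_i^*v_i$ and $q_i=v_iv_i^*$ lie in $N$ and have finite weight. A word
$$x_0v_{i_1}^{\epsilon_1}x_1\cdots v_{i_n}^{\epsilon_n}x_n\qquad(n\ge1,\ x_k\in N,\ \epsilon_k\in\{1,*\})$$
is *reduced* if $\varphi(p_ixp_i)=0$ for each subword $v_ixv_i^*$, and $\varphi(q_ixq_i)=0$ for each subword $v_i^*xv_i$.

We call the $v_i$ *edges*, and write $M=N\langle v_i\rangle$, if they generate $M$ together with $N$ and $E_N$ vanishes on reduced words. The algebra $N$ and the reduced words span a dense $*$-subalgebra. So $M$ is determined over $N$ by the ends. Equivalently, $W^*(N,v_i)=N\langle v_i\rangle$ for each single $i$, and $M$ is the free product of these algebras over $N$.

**Lemma 4.1.** *Let $M=N\langle v_i\rangle$.*

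*(a) If a unital subalgebra $N_0\subset N$ contains all ends, then $M=N*_{N_0}N_0\langle v_i\rangle$. Conversely, in any such amalgamated product the $v_i$ are edges over $N$. Hence edges can be adjoined in stages, in any order.*

*(b) If $g\in N$ dominates all ends, then $gMg=(gNg)\langle v_i\rangle$. Also $c=c_N(g)$ equals $c_M(g)$, and $M(1-c)=N(1-c)$.*

*(c) We may replace $v_i$ by $s_i'v_is_i^*$ for homogeneous isometries $s_i,s_i'\in N$. We call this translating the ends.*

*(d) For a single edge with $p+q=1$, we have $W^*(pNp,qNq,v)=\mathbb M_2\otimes(pNp*v^*Nv)$.*

*Proof.* (a) In the amalgamated product, split each letter of a reduced word as $E_{N_0}(x)+(x-E_{N_0}(x))$. Every resulting term alternates between reduced words over $N_0$ and elements of $\ker E_{N_0}\cap N$, and contains at least one of the former. So $E_N$ kills it. Uniqueness gives the first assertion.

(b) Use $v_i=gv_ig$.

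(c) Conjugation by a homogeneous isometry scales $\varphi$, so reduced words remain reduced.

(d) Alternating centered words in $pNp$ and $v^*Nv$ that involve $v$ are reduced. ∎

The next lemma is Dykema's [Dy93, Dy95].

**Lemma 4.2.** *Let $M=(N'\oplus N'')*_{C\oplus N''}L$, where $C\subset N'$ have common unit $t$. Then $tMt=N'*_CtLt$. Also $c=c_L(t)$ equals $c_M(t)$, and $M(1-c)=L(1-c)$. If $C=\mathbb M_n$ and $N'=\mathbb M_n\otimes Q$ with a product weight, then $e_{11}Me_{11}=Q*e_{11}Le_{11}$.*

*Proof.* The algebra $M$ is generated by $L$ and $N'=tN't$. Therefore $tMt$ is generated by $tLt$ and $N'$, which are free over $C$. The projection $c$ commutes with both $L$ and $N'$. For the last assertion, cut by $e_{11}$. ∎

**Lemma 4.3.** *In the setting of Theorem B, choose a minimal projection $d_k$ in each factor summand $Dz_k$ of $D(1-z)$. Then*
$$\mathbb M_2\otimes M=N\langle e_{21}\otimes d_k\rangle,$$
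*where $N$ has $V$ as a full corner. If $D$ is atomic, then $N=A\oplus B$.*

*Proof.* The $d_k$ exist by (G2). Embed $A\oplus B$ and $\mathbf D=D\oplus D$ diagonally. Put $z_0=z$ and $L_k=\mathbf D+\mathbb M_2\otimes Dz_k$ for $k\ge0$.

The algebras $A\oplus B,L_0,L_1,\dots$ are free over $\mathbf D$. Indeed, centered elements of $L_k$ are off-diagonal, and adjacent centered elements from different $L_k$ have product zero. The entries of the remaining alternating products of length at least two are alternating centered words in $A$ and $B$.

Put $N=W^*(A\oplus B,L_0)$. The algebras $W^*(N,L_k)$, $k\geq1$, are free over $N$. Each $L_k$ with $k\ge1$ is generated by $\mathbf D$ and $v_k=e_{21}\otimes d_k$. Since $d_k$ is minimal in $D$, the inner letters of a reduced word in $v_k$, once cut by the adjacent ends, lie in $\ker E_{\mathbf D}$. So the $v_k$ are edges over $N$.

Finally, $N$ is generated by $A\oplus B$ and $e_{21}\otimes z$. Its corner at $e_{11}\otimes z$ is $W^*(zAz,zBz)=P$. The central support of that corner is $c_A(z)\oplus c_B(z)$, and off this support $N$ agrees with $A\oplus B$. ∎

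## 5. Inclusions that become trivial after a free product

Fix a countable group $H$ and write $T=T_H$. Algebras whose free product with $T$ is taken are assumed to have finite weight and spectrum in $H$.

A unital inclusion $X\subset Y$ is *$H$-neutral*, or simply *neutral*, if $Y*T\cong X*T$ over $X$. This is a weakened form of Dykema's standard embeddings [Dy93]. If $X\subset Y\subset Z$ and $Y\subset Z$ is neutral, then $X\subset Y$ is neutral exactly when $X\subset Z$ is.

### Circular families

A *circular family over $X$* is a countable family $(c_i)$ whose real and imaginary parts form an $X$-valued semicircular system [Sh99, Sp] with the following covariances, after rescaling the $c_i$:
$$E_X(c_i^*xc_j)=\delta_{ij}\varphi(q_ixq_i)p_i,\qquad E_X(c_ixc_j^*)=\delta_{ij}\lambda_i\varphi(p_ixp_i)q_i,\qquad E_X(c_ixc_j)=0 .$$
Here $p_i,q_i\in X$ are projections and $\lambda_i\in H$. We call $(q_i,\lambda_i,p_i)$ the *type* of $c_i$.

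We use these standard properties of operator-valued semicircular systems.

- The covariances determine the generated algebra over $X$.
- Bimodule combinations of the variables again form such a system.
- A family that is circular over $C\subset X$, and free from $X$ over $C$, is circular over $X$.
- A union of circular families that are free over $X$ is circular.

In particular, $X*T$ is generated over $X$ by infinitely many elements of each type $(1,\lambda,1)$, $\lambda\in H$.

Two operations produce a new circular family generating the same algebra. They are familiar from the matrix models of Voiculescu, Rădulescu, Dykema and Shlyakhtenko.

- *Cutting.* Given partitions $q=\sum q_a$ and $p=\sum p_b$, replace $c$ of type $(q,\lambda,p)$ by the elements $q_acp_b$. These have types $(q_a,\lambda,p_b)$.
- *Moving.* Given partial isometries $w,w'\in X$ of degrees $\mu,\mu'$ with initial projections $q,p$, replace $c$ by $wcw'^*$. This has type $(ww^*,\lambda\mu/\mu',w'w'^*)$.

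The new covariances follow from $\varphi(q_axq_{a'})=0$ for $a\ne a'$, and from $\varphi(w^*xw)=\mu^{-1}\varphi(ww^*xww^*)$.

**Lemma 5.1.** *If $Y$ is generated over $X$ by a circular family, then $X\subset Y$ is neutral. If the family has infinitely many members of each type $(1,\lambda,1)$, $\lambda\in H$, then $Y\cong X*T$ over $X$.*

*Proof.* For the second assertion, assign disjoint infinite batches to the members $c_i$ of other types, the batch of $c_i$ consisting of members of type $(1,\lambda_i,1)$. Cutting this batch produces infinitely many elements of the type of $c_i$. Deleting $c_i$ therefore leaves the list of types unchanged. Delete all these $c_i$ and undo the cuts.

The first assertion follows by applying the second to $Y*T$. ∎

For a nonzero projection $f\in X$ and an algebra $Q$, identify the unit of $Q$ with $f$. Define the *insertion of $Q$ at $f$* by
$$X[Q]=X*_{\mathbb Cf+\mathbb C(1-f)}\big(Q\oplus\mathbb C(1-f)\big).$$
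Then $X[Q][Q']=X[Q*Q']$. If $f$ is minimal in a summand $\mathbb M_n$ of $X$, insertion replaces that summand by $\mathbb M_n\otimes Q$. The required freeness is immediate, because $fxf=0$ for every centered $x\in X$.

**Lemma 5.2.** *The following inclusions are neutral.*

*(a) $X_0\subset X_\infty$, when $X_\infty$ is generated by a chain of neutral inclusions $X_0\subset X_1\subset\cdots$.*

*(b) $X\subset X[Q]$, when $Q*T\cong T$.*

*(c) $X\subset X\langle v\rangle$, when the ends $p,q$ are orthogonal.*

*Proof.* (a) Take copies $T^{(n)}$ of $T$ that are free from each other and from $X_\infty$. Put $Z_n=X_n*T^{(1)}*\cdots*T^{(n)}$. Neutrality gives $X_n*T^{(n)}=X_{n-1}*S_n$ with $S_n\cong T$. Hence $Z_n=Z_{n-1}*S_n$, and
$$X_\infty*T^{(1)}*T^{(2)}*\cdots=X_0*S_1*S_2*\cdots.$$
Now apply (E4).

(b) Inserting $T$ adjoins a circular family with types $(f,\lambda,f)$, so it is neutral. Thus both $X$ and $X[Q]$ are neutrally included in $X[Q][T]=X[Q*T]\cong X[T]$.

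(c) Let $C=\mathbb Cp+\mathbb Cq+\mathbb C(1-p-q)$. Let $c$ be circular over $X$ of type $(q,\lambda,p)$, where $\lambda=\varphi(q)/\varphi(p)$ is the degree of $v$. Then
$$E_C(c^*c)=\varphi(q)p,\qquad E_C(cc^*)=\varphi(q)q.$$
Up to scale, $c$ therefore has the $C$-valued distribution of $e_{21}\otimes c_0$, where $c_0$ is an ordinary circular element. Since $|c_0|$ has no atoms,
$$W^*(X,c)\cong X*_C\big((\mathbb M_2\otimes L\mathbb Z)\oplus\mathbb C(1-p-q)\big)\cong X\langle v\rangle[L\mathbb Z]$$
over $X$, with the insertion at $p$. The second isomorphism uses Lemma 4.1(a). The inclusion of $X$ in this algebra is neutral by Lemma 5.1, and the inclusion of $X\langle v\rangle$ is neutral by (b). ∎

### Corners

**Lemma 5.3.** *If $r\in X$ is full, then $r(X*T)r\cong rXr*T$ over $rXr$.*

*Proof.* Take $w_j$ as in (G1). The corner is generated by $rXr$ and the elements $w_j^*cw_k$, where $c$ runs through the circular generators of $T$. These arise by cutting and moving, and are supported under $r$. So they form a circular family over $rXr$. The terms with $j=k=0$ supply infinitely many members of each type $(r,\lambda,r)$. Apply Lemma 5.1. ∎

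Suppose that $X^\varphi$ is a II$_1$ factor. For $0<t\le1$, let $X^{[t]}$ be the corner of relative weight $t$. It is well defined up to isomorphism, and $X\cong\mathbb M_n\otimes X^{[1/n]}$. Lemma 5.3, (E5) and (E1) give
$$(X*T)^{[t]}\cong X^{[t]}*T,\qquad T^{[t]}\cong(LF_\infty*T)^{[t]}\cong T.\tag{1}$$

**Lemma 5.4.** *Let $F$ be a diffuse graded factor with factorial projections $r,s$ of finite weight, and let $H=H(F)$. If $rFr\cong T$, then $sFs\cong T$. If $rFr\cong rFr*T$, then $sFs\cong sFs*T$.*

*Proof.* By (G1), $(sFs)^{[1/n]}\cong(rFr)^{[t]}$ for some $n$ and $t$. By (1), this corner is isomorphic to $T^{[1/n]}$ in the first case and to $(sFs*T)^{[1/n]}$ in the second. Tensor with $\mathbb M_n$. ∎

In the second case we call $F$ *absorbing*. An absorbing factor is not injective.

**Lemma 5.5.** *Let $F$ be a factor of free type, with any almost periodic weight $\varphi$. Then $F$ has factorial projections of finite weight, and $rFr\cong T_{H(F)}$ for every such $r$.*

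*Proof.* We follow an idea of Connes [Co74]. Write $F=T_L\bar\otimes B(\mathcal H)$, and let $\psi$ be the free quasi-free state tensored with the trace. Put $u_t=(D\psi:D\varphi)_t$.

Both modular groups extend to actions of compact groups. So $\operatorname{Ad}u_t=\sigma^\psi_t\sigma^\varphi_{-t}$ stays in a compact subset of $\operatorname{Aut}F$. Since $F$ is full, $\operatorname{Inn}F$ is closed and homeomorphic to $\mathcal U(F)/\mathbb T$. Hence $\{u_t\}$ is relatively compact in the strong topology.

Give $\mathbb M_2\otimes F$ the balanced weight $\varphi\oplus\psi$. Let $x=e_{21}\otimes s$, where $s\in F^\varphi$ is a nonzero projection of finite weight. Its modular orbit $e_{21}\otimes u_ts$ is relatively compact in $L^2$. So $x$ has a nonzero component in some eigenspace of the modular operator, say with eigenvalue $\lambda$.

A weak cluster point of $R^{-1}\int_0^R\lambda^{-it}\sigma_t(x)\,dt$, as $R\to\infty$, is then a nonzero homogeneous element of $e_{21}\otimes F$. Its polar part identifies a corner of $(F,\varphi)$ with a corner of $(F,\psi)$. After shrinking, that corner is a corner of $T_L$, hence is $T_L$ by (1). Apply Lemma 5.4. ∎

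**Proposition 5.6.**

*(a) If $K\in\mathcal K$ has finite weight and spectrum in $H$, then $K*T\cong T$.*

*(b) If $0\ne r\in X$ and $X(1-c_X(r))\in\mathcal K$, then $r(X*T)r\cong rXr*T$ over $rXr$.*

*(c) If $X\subset Y$ is neutral and $r\in X$ satisfies the hypothesis of (b) in both $X$ and $Y$, then $rXr\subset rYr$ is neutral.*

*Proof.* (a) First let $K$ be injective. By Proposition 3.1, it is reached from $\mathbb C$ by a sequence of simple steps. A splitting inserts $\mathbb C^k$, and $\mathbb C^k*T\cong T$ by (E1). A gluing adjoins an edge with orthogonal ends: the partial isometry has expectation zero, and all reduced words with $n\ge2$ vanish. So $\mathbb C\subset K$ is neutral by Lemma 5.2.

Next let $K$ be a factor of free type. Lemma 5.5 gives $rKr\cong T_L$ with $L\le H$. Then $r(K*T)r\cong T_L*T\cong T$ by Lemma 5.3. The unit of $K*T$ is factorial by (E5), so Lemma 5.4 gives $K*T\cong T$.

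In general, $K$ is a countable direct sum of algebras of these two kinds. Start from the abelian algebra generated by their units, which is injective. Insert the summands one at a time and apply Lemma 5.2.

(b) Put $c=c_X(r)$ and $X_0=\mathbb Cc\oplus X(1-c)\in\mathcal K$. Then $X*T=X*_{X_0}(X_0*T)$. Lemma 4.2, part (a) and (1) give
$$c(X*T)c=Xc*c(X_0*T)c\cong Xc*T$$
over $Xc$. Now apply Lemma 5.3.

(c) Cut the isomorphism $X*T\cong Y*T$ by $r$, and apply (b) on both sides. ∎

**Lemma 5.7.** *If $Y\ne\mathbb C$ and $\operatorname{Sp}Y$ generates $H$, then $Y*L\mathbb Z\cong Y*T$.*

*Proof.* By (G2), there is a unital subalgebra $C\cong\mathbb C^2$ of $Y^\varphi$. By (E1) and (E3), $C*L\mathbb Z\cong C*LF_\infty$. Projections of equal trace in a II$_1$ factor are unitarily conjugate, so we may take this isomorphism over $C$. Amalgamating with $Y$ over $C$ gives
$$Y*L\mathbb Z\cong Z:=Y*LF_\infty.$$

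By (E5) and (G3), $Z^\varphi$ is a II$_1$ factor and $\operatorname{Sp}Z=H$. So for each $\lambda\in H$ there is a finite partition $1=\sum w_jw_j^*$, with the $w_j\in Z$ partial isometries of degree $\lambda$.

The algebra $Z*LF_\infty$ is generated over $Z$ by infinitely many circular elements of type $(1,1,1)$. From any one of them, cutting and moving produce a piece of type $(w_jw_j^*,\lambda,1)$. Use a different generator for each $j$ and add these pieces. The result has type $(1,\lambda,1)$.

Do this infinitely often for each $\lambda$, using disjoint sets of generators and keeping the leftover pieces. Lemma 5.1 gives $Z*LF_\infty\cong Z*T$. The left side is isomorphic to $Z$, and the right side to $Y*T$. ∎

## 6. Adjoining one edge

An edge over $N$ is *degenerate* if one of its ends is minimal in $N$. The first lemma needs neither freeness nor a grading.

**Lemma 6.1.** *Let $M$ be generated by a unital subalgebra $N$ and a partial isometry $v$. Suppose that $q=vv^*\in N$ and that $p=v^*v$ is a minimal projection of $N$. Put $y=1-c_N(p)$. Then $yMy=Ny$, and $M(1-c_M(y))$ is injective.*

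*Proof.* In the type I factor $N(1-y)$, write $q(1-y)=\sum w_iw_i^*$ with $w_i^*w_i=p$. Put $s_i=v^*w_i$ and $t=v^*y$. Then
$$s_i^*s_j=\delta_{ij}p,\qquad s_i^*t=0,\qquad t^*t=qy,\qquad \sum s_is_i^*+tt^*=p.$$
Since $v^*=\sum s_iw_i^*+t$, the full corner $(p+y)M(p+y)$ is generated by $p$, $Ny$, the $s_i$ and $t$.

A nonzero word in the $s_i$ and $s_i^*$ reduces to the form $s_\alpha s_\beta^*$. Moreover, $t^*s_\alpha s_\beta^*t=0$ unless both multi-indices are empty. Hence $yMy=Ny$.

In $M(1-c_M(y))$, both $y$ and $t$ vanish. There the full corner at $p$ is generated by isometries whose ranges are orthogonal and sum to the unit. These generate a commutative C\*-algebra or a Cuntz algebra. Both are nuclear, so the corner is injective. ∎

**Proposition 6.2.** *Let $M=N\langle v\rangle$ for a nondegenerate edge with $p+q=1$ and $\varphi(p)=\varphi(q)$. Let $H$ be the group generated by $\operatorname{Sp}N$. There is a projection $e\in M$, dominating the unit of the diffuse part of $N$, with the following properties.*

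*(a) $M(1-c_M(e))$ is injective.*

*(b) Either $M$ is injective, or $Mc_M(e)$ is an absorbing factor, $e$ is factorial, and $\operatorname{Sp}(eMe)=\operatorname{Sp}M=H$.*

*(c) The second alternative holds unless $\dim pNp=\dim qNq=2$. If $pNp$ or $qNq$ is diffuse, then $e=1$.*

*Proof.* Put
$$N_0=pNp\oplus qNq,\qquad M_0=N_0\langle v\rangle=\mathbb M_2\otimes(pNp*v^*Nv).$$
Let $e$ be the unit of the diffuse part of $M_0$. By (E2) and (E5), $M_0(1-e)$ is finite-dimensional. So multiplication by $1-e$ kills the diffuse part of $N_0$. This gives the domination claim and the last sentence of (c).

*Step 1: a corner with a free copy of $L\mathbb Z$.*

By (G2), choose nontrivial partitions $p=p_1+p_2$ and $q=q_1+q_2$. They span an algebra $C\cong\mathbb C^4$. By Lemma 4.1(d) and (E2),
$$L:=C\langle v\rangle=(\mathbb M_4\otimes L\mathbb Z)\oplus L_d,$$
with $L_d$ finite-dimensional. The weight on $L$ is a trace, because $v$ has degree 1.

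The components of $p_1,p_2,q_1,q_2$ in the first summand have rank one, so we may take them as the diagonal units of $\mathbb M_4$. Thus $C\subset L':=\mathbb M_4\oplus L_d$, and
$$M=N*_CL=L*_{L'}(L'*_CN).$$
For $f=e_{11}\in\mathbb M_4$, Lemma 4.2 gives
$$fMf=L\mathbb Z*Y,\qquad Y=f(L'*_CN)f.\tag{2}$$

We have $f\le e$, since $f$ lies in the diffuse part of $L$. Moreover, $e$ is the central support of $f$ in $M_0^\varphi$. This follows from (E5), except when both dimensions are 2, in which case $M_0=L$. So $e$ and $f$ have the same central support in $M^\varphi$, and the same central support $c$ in $M$.

*Step 2: proof of (a).*

Assume $c\neq1$. Since $1-c\le1-e$, the corners of $N(1-c)$ at $p$ and $q$ are finite-dimensional. So $N(1-c)$ is finite-dimensional. By Lemma 2.1, one of those corners is one-dimensional. Lemma 6.1, applied to $v(1-c)$ or its adjoint, shows that $M(1-c)$ is injective.

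*Step 3: the two alternatives.*

If $Y=\mathbb C$, then $f$ is abelian, and $M$ is injective. This requires both dimensions to be 2, since otherwise $fM_0f$ is a diffuse factor.

If $Y\ne\mathbb C$, then (2) and Lemma 5.7 give $fMf\cong Y*T_{H'}$, where $H'$ is generated by $\operatorname{Sp}Y$. By (E4) and (E5), $f$ is factorial and $Mc$ is absorbing. By (G3), $e$ is factorial and $\operatorname{Sp}(eMe)=H'$.

*Step 4: $H'=H$.*

Since $v$ has degree 1, we have $H'\subset\operatorname{Sp}M\subset H$. It remains to show that $exe\ne0$ for each nonzero homogeneous $x$ in one of $pNp$, $qNq$, $qNp$, $pNq$.

For the diagonal blocks, this is Lemma 2.1. That lemma also shows that $k=E_{N_0}(e)$ has support 1. For an off-diagonal $x$ we have $E_{N_0}(x)=0$. Freeness in $M=N*_{N_0}M_0$ then gives
$$E_N(exe)=kxk\ne0.$$
∎

Stabilizing turns $N\langle v_i\rangle$ into $\tilde N\langle v_i\otimes e_{11}\rangle$. We may then translate the ends of any edge so that they are orthogonal and of equal weight. By Lemma 4.1(b), Proposition 6.2 applies to the corner at $p+q$. Translation changes neither the isomorphism classes of the corners at the ends nor their central supports in $N$ and $M$.

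## 7. Adjoining countably many edges

In this section all algebras are stabilized, using one group $\Gamma$ that contains all degrees that occur.

**Lemma 7.1.** *Let $N\in\mathcal K$ and $M=N\langle v\rangle$.*

*(a) $M\in\mathcal K$.*

*(b) Let $r$ be a factorial projection of finite weight in a non-injective factor summand of $N$. Then $r$ is factorial in $M$, and $rNr\subset rMr$ is $H'$-neutral for every countable group $H'\supset\operatorname{Sp}(rMr)$.*

*Proof.* If $v$ is degenerate, Lemma 6.1 gives (a), and also gives $rMr=rNr$.

Otherwise, translate the ends as above and put $g=p+q$. Off $c_N(g)$, the algebras $M$ and $N$ agree. If $gMg$ is injective, then (a) holds and $r\perp c_N(g)$, so (b) holds too.

Assume now that $gMg$ is not injective. Take $e$ and $H$ from Proposition 6.2. By Lemma 5.2(c) and Proposition 5.6(a),
$$gMg*T_H\cong gNg*T_H\cong T_H.$$
Using absorption, then Proposition 5.6(b), and then (1), we get
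$$eMe\cong eMe*T_H\cong e(gMg*T_H)e\cong T_H.$$
With Proposition 6.2(a), this proves (a).

For (b), let $y$ be the unit of the summand of $N$ containing $r$. We may assume $y\le c_N(g)$. Then $rNg$ contains a nonzero homogeneous element, say of degree $\gamma$.

Translate both ends by isometries of degree $\gamma$, and conjugate $r$ by an isometry of degree 1, choosing the three ranges orthogonal. Now $r\perp g$ and $rN^\varphi g\ne0$. Take $e$ and $H$ for this new position.

We have $gy\le e$. Since $r$ is factorial in $N$,
$$r\le c_{N^\varphi}(gy)\le c_{M^\varphi}(e).$$
By (G3), $r$ is factorial in $M$ and $\operatorname{Sp}(rMr)=H$. Also $\operatorname{Sp}(hMh)\subset H$ for $h=r+g$.

The inclusion $hNh\subset hMh=(hNh)\langle v\rangle$ is $H'$-neutral by Lemma 5.2(c). Both algebras belong to $\mathcal K$, so Proposition 5.6(c) applies. ∎

**Theorem 7.2.** *Let $N\in\mathcal K$, and let $M=N\langle v_1,v_2,\dots\rangle$ have $\kappa\le\infty$ edges. Then $M\in\mathcal K$ and $\nu(M)\le\nu(N)+\kappa$.*

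*Proof.* Put $M_n=N\langle v_1,\dots,v_n\rangle$. Each $M_n$ lies in $\mathcal K$ by Lemma 7.1(a).

Let $r$ be a factorial projection of finite weight in a non-injective factor summand of some $M_m$. Every such summand contains one, by Lemma 5.5. By Lemma 7.1(b), $r$ remains factorial in all later $M_n$. The finite algebra $rM^\varphi r$ is generated by the increasing factors $rM_n^\varphi r$, so it is a factor. Hence $F=Mc_M(r)$ is a non-injective factor.

Put $H=H(F)$. All the inclusions $rM_nr\subset rM_{n+1}r$ with $n\ge m$ are $H$-neutral. Lemma 5.2(a) and Proposition 5.6(a) give
$$rMr*T_H\cong rM_mr*T_H\cong T_H.\tag{3}$$
We show that $F$ is of free type, in two cases.

*Case 1: $F$ is not orthogonal to the ends of some $v_n$ that is nondegenerate over $M_{n-1}$.*

Adjoin $v_n$ last, using Lemma 4.1(a). It remains nondegenerate. Proposition 6.2 does not require the base algebra to be in $\mathcal K$. It shows that $F$ is absorbing, and that $F$ is the only non-injective factor summand of $Mc_M(p_n)$. Now (3) gives $rMr\cong T_H$.

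*Case 2: every $v_n$ is degenerate over $M_{n-1}$ or has ends orthogonal to $F$.*

By Lemmas 6.1 and 4.1(b), each non-injective factor summand of $M_n$ inside $F$ has a summand of $M_{n-1}$ as a corner. Descending, we may choose $r$ in a non-injective factor summand of $N$. The same lemmas give $rM_nr=rNr$ for all $n$. So $rMr=rNr$, and $F$ is of free type.

There are at most $\kappa$ factors in Case 1 and at most $\nu(N)$ in Case 2.

Let $y$ be the central projection complementary to all these factors. Multiplication by $y$ kills every non-injective factor summand of every $M_n$. So $My$ is generated by the increasing injective algebras $M_ny$, and is injective. ∎

## 8. Proofs of the main results

**Proof of Theorem B(1).** Combine Lemma 4.3 and Theorem 7.2. ∎

**Proof of Theorem A.** If $P$ is injective, then so is $V$, and Theorem B(1) applies.

Conversely, suppose that $M\in\mathcal K$ and $z\ne0$. Stabilize. Let $\mathcal A,\mathcal B,\mathcal D,\mathcal P$ be the centralizers of the stabilizations of $zAz$, $zBz$, $Dz$, $P$. The algebra $\mathcal D$ is diffuse by (G2).

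The unitaries $zu_\gamma$ normalize $\mathcal A$ and $\mathcal B$, and together with them generate $\tilde P$. Applying the expectation onto the centralizer shows that $\mathcal P=W^*(\mathcal A,\mathcal B)$.

Choose projections $g_n\in\mathcal D$ of finite weight increasing to its unit. Put
$$R_n=W^*(g_n\mathcal Ag_n,\ g_n\mathcal Bg_n)\subset g_n\tilde M^\varphi g_n.$$
By (G3), Lemma 5.5 and (E4), the algebra on the right is a direct sum of an injective finite algebra and copies of $LF_\infty$.

In each copy of $LF_\infty$, the image of $R_n$ is generated by two injective algebras. Both contain the diffuse unital image of $g_n\mathcal Dg_n$. So the image of $R_n$ is injective by (E6). Its image in the injective summand is also injective. Hence $R_n$ is injective.

The $R_n$ increase and generate $\mathcal P$, so $\mathcal P$ is injective. By (G4), so is $P$. ∎

**Proof of Theorem B(2).**

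*Step 1: arrange that every edge has a diffuse end.*

Write $\mathbf M=\mathbb M_2\otimes M=N\langle v_k\rangle$ as in Lemma 4.3. The ends are mutually orthogonal. Split $N=N'\oplus N''$, where $N''$ is the largest injective summand, and let $t$ be the unit of $N'$. By Theorem 7.2, we may assume $t\ne0$.

Choose a unital atomic abelian subalgebra $C\subset(N')^\varphi$ that contains all $tp_k$ and $tq_k$, and whose atoms have finite weight. By Theorem 7.2,
$$L=(C\oplus N'')\langle v_k\rangle\in\mathcal K.$$
Lemmas 4.1(a) and 4.2 show that $\mathbf M(1-c_{\mathbf M}(t))$ is a summand of $L$. It supplies $I$ and the terms with $V_j=0$.

The same lemmas give $t\mathbf Mt=N'*_CK$, where $K=tLt\in\mathcal K$. By Lemma 4.3, it remains to describe
$$G=\mathbb M_2\otimes t\mathbf Mt=(N'\oplus K)\langle w_l\rangle.$$
Its edges have ends $p_l\in N'$ and $q_l\in K$. The unit of $N'$ is full in $G$.

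*Step 2: remove the degenerate edges.*

For each type I factor summand of $K$ in which some $q_l$ is a minimal projection, choose one such $l$. Adjoin the chosen edges first, and call the result $N^+$.

For chosen $l,l'$ we have $w_l^*Kw_{l'}\subset\delta_{ll'}\mathbb Cp_l$. So the corner of $N^+$ at the unit of $N'$ is still $N'$. Hence
$$N^+=U\oplus K^-,$$
where $N'$ is a full corner of $U$, and $K^-$ is $K$ with the chosen summands removed.

The algebra $U$ has no injective summand, so it is diffuse. Every remaining edge is therefore nondegenerate over $N^+$, and its end $p_l$ lies in $U$.

*Step 3: the central decomposition.*

Stabilize. Regard each remaining edge in turn as the last one adjoined. Proposition 6.2(c) shows that both its ends are factorial in $G$, and that they lie in an absorbing factor summand of $G$.

Let the $F_j$ be the distinct summands that arise, and let $S_j$ be the set of edges lying in $F_j$. Let $y_j$ be the supremum of the central supports in $N^+$ of their ends. Then $y_j\le1_{F_j}$, and $y_j$ commutes with $N^+$ and with every edge. So $y_j=1_{F_j}$, and
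$$F_j=(N^+y_j)\langle S_j\rangle.$$

For $y_0=1-\sum y_j$ we have $Gy_0=N^+y_0=Uy_0$. The last equality holds because the unit of $U$ is full in $G$. Since $U\sim N'$, the algebras $Uy_0$ and $Uy_j$ correspond to summands $V_0$ and $V_j$ of $V$. Their sum is the complement of $V_{\rm inj}$.

*Step 4: identify $F_j$.*

Put $H=H(F_j)$, and fix a minimal central projection $\zeta$ of $F_j^\varphi$. By (G1) and factoriality, we can translate all ends of edges in $S_j$ so that they lie under $\zeta$ and are mutually orthogonal. Their sum $g'$ is full in $N^+y_j$.

By (G4), $U^\varphi$ has no nonzero abelian projections. So $g'1_U$ has a subprojection $g$ of finite weight that is full in $Uy_j$. To find one, take a maximal centrally orthogonal family of subprojections of finite weight, and halve its members repeatedly until their weights are summable.

Enumerate $S_j=\{w_1,w_2,\dots\}$, and put $G_n=(N^+y_j)\langle w_1,\dots,w_n\rangle$. The projection $h=g\vee(p_n+q_n)$ has finite weight and lies under $\zeta$. So $hG_nh$ has spectrum in $H$, and $hG_{n-1}h\subset hG_nh$ is neutral by Lemma 5.2(c).

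For every $n$, the central support of $g$ in $G_n$ dominates the unit of $Uy_j$, and hence the ends of $w_1,\dots,w_n$. The complementary summand of $G_n$ is therefore a normal quotient of $K^-$, and lies in $\mathcal K$. By Proposition 5.6(c), $gG_{n-1}g\subset gG_ng$ is neutral.

Finally, $g\le\zeta$ is factorial and $F_j$ is absorbing. Lemma 5.2(a) gives
$$gF_jg\cong gF_jg*T_H\cong gUg*T_H.$$
Take $Q_j=gUg$ and $H_j=H$. In the trace-preserving case we can use $\Gamma=\{1\}$ throughout, so all the groups are trivial. ∎

**Proof of Corollary C.** Suppose that both states are almost periodic. Apply Proposition 6.2 to $\mathbb M_2\otimes(A*B)=(A\oplus B)\langle v\rangle$. The diffuse summand of $A*B$ is non-injective, has factorial centralizer, and has spectrum $H$. It is of free type by Theorem A, so it is $T_H$ by Lemma 5.5.

For the converse we use a theorem of Boutonnet and Houdayer [BH]: an injective subalgebra of a free Araki–Woods factor that is invariant under the modular group of the free quasi-free state lies in the almost periodic part. By Lemma 2.1, $A$ and $B$ embed in the diffuse summand, and the embeddings intertwine the modular groups. Their images lie in the almost periodic part, so they are generated by homogeneous elements. Hence both states are almost periodic. ∎

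## 9. Two applications

Let $D$ be atomic, with $d_k$ as in Lemma 4.3. Form a graph on the indices $k$. It has an arrow $k\to l$ labelled $\lambda$ whenever $d_lAd_k$ or $d_lBd_k$ contains a nonzero element of degree $\lambda$. This is a labelled version of the graph in [DR].

**Corollary 9.1.** *Consider an almost periodic amalgam with $A,B\in\mathcal K$, with $D$ atomic, and with connected graph. Suppose that for each $k$, one of $d_kAd_k$ and $d_kBd_k$ is diffuse and the other is not $\mathbb C$. Then $M$ is a factor and $d_kMd_k\cong T_H$, where $H$ is the group of products of labels along closed walks.*

*Proof.* Regard each edge in Lemma 4.3 as the last one. Proposition 6.2(c) shows that each $d_k$ is factorial in $M$ and lies in a non-injective factor summand. By connectedness these summands coincide, so $M$ is a factor. Theorem B(1) and Lemma 5.5 give $d_kMd_k\cong T_{H(M)}$.

The projection $d=\sum d_k$ is full in $D$, so $dAd$ and $dBd$ generate $dMd$. Hence $H(M)\subset H$. Conversely, take nonzero homogeneous elements along a closed walk. Their product can be made nonzero by inserting elements of the factors $d_lM^\varphi d_l$ between them. Hence $H\subset H(M)$. ∎

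**Corollary 9.2.** *Let a second countable locally compact group $G$, not necessarily unimodular, act continuously on a countable tree with compact vertex stabilizers. Then $L(G)\in\mathcal K$.*

*Proof.* Subdivide the tree to remove inversions. Stabilizers are compact and open. The Plancherel weight is semifinite on their group algebras, and every group unitary $\lambda_g$ is homogeneous. So $L(G)$ is graded.

Choose a set $\mathcal V$ of representatives of the vertex orbits. In each orbit of unoriented edges of the tree, choose an oriented edge $\epsilon$ with origin $o(\epsilon)\in\mathcal V$. Choose $g_\epsilon\in G$ carrying its other endpoint to a vertex $t(\epsilon)\in\mathcal V$. By Bass–Serre theory, $L(G)\bar\otimes B(\ell^2\mathcal V)$ is generated by
$$N=\bigoplus_{x\in\mathcal V}L(G_x)\otimes e_{xx}\qquad\text{and}\qquad v_{\epsilon,d}=\lambda_{g_\epsilon}d\otimes e_{t(\epsilon),o(\epsilon)}.$$
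Here $d$ runs through one minimal projection in each factor summand of $L(G_\epsilon)$.

In a reduced word, consider a letter between opposite traversals of $\epsilon$, cut by the adjacent ends. It has zero expectation onto the algebra of the corresponding edge stabilizer. Expanding in cosets, the word is supported on group elements represented by nontrivial paths without backtracking. A diagonal entry at $x$ is thus supported off $G_x$, so $E_N$ kills the word.

The $v_{\epsilon,d}$ are therefore edges over the atomic algebra $N$, and Theorem 7.2 applies. ∎
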